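\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\I}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{On the limits of higher Heine-Stieltjes polynomials}
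\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher Lam\'e operator, Van Vleck and Heine-Stieltjes polynomials,
root-counting measure, flat surface, Monge-Amp\`ere operator}
\subjclass[2020]{30C15; 31A15, 32U40, 34M60}

\begin{abstract}
Consider a non-degenerate higher Lam\'e operator of order $k\ge2$ with leading
coefficient $Q$. Holst and Shapiro showed that if a sequence of its normalized
Van Vleck polynomials tends to $V$, then the root-counting measures of the
corresponding Stieltjes polynomials tend to a probability measure whose Cauchy
transform satisfies $\C^k=V/Q$. We prove the converse, with no restriction on
the order, the Fuchs index, the lower coefficients or the roots of $Q$. Every
compactly supported probability measure satisfying such an equation is a limit
of root-counting measures of Stieltjes polynomials, and every neighborhood of its
$V$ contains a positive proportion of all Van Vleck polynomials. We also answer
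the question of Holst and Shapiro which functions $V/Q$ admit such a measure, in
terms of shortest paths to infinity in the metric $|V/Q|^{1/k}|dz|$. Together
these results identify the Hausdorff limit of the sets of Van Vleck polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Heine and Stieltjes asked for which polynomials $V$ the equation
$Q_2S''+Q_1S'+VS=0$, with given polynomials $Q_1$ and $Q_2$, has a polynomial
solution of prescribed degree. In \cite{Sh1,HS} this problem was extended to
\emph{non-degenerate higher Lam\'e operators}
\begin{equation}\label{eq:op}
\dd=\sum_{i=1}^kQ_i(z)\frac{d^i}{dz^i},\qquad \deg Q_i\le i+r,\quad \deg Q_k=k+r .
\end{equation}
We assume that $k\ge2$ and $r\ge1$, since the case $k=1$ is elementary and the
case $r=0$ is settled in \cite{BR}. We write $Q=Q_k$ and normalize $Q$ to be
monic. Let $Pol_r\cong\bC^r$ be the space of monic polynomials of degree $r$.

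Define $\la_n$ by $\dd z^n=\la_nz^{n+r}+\dots$, and let $\VV_n$ be the set of all
$V\in Pol_r$ for which
$$\dd S=\la_nVS$$
has a polynomial solution $S$ of degree $n$. These $V$ are the \emph{normalized
Van Vleck polynomials}, and the solutions $S$ are the \emph{Stieltjes
polynomials}. For large $n$ the set $\VV_n$ has $\binom{n+r}r$ points counted
with multiplicity, see \cite{Sh1} or Lemma~\ref{lm:count}. Let $\si_n$ be its
normalized counting measure. We write $\mu_S$ for the normalized root-counting
measure of a polynomial $S$, and $\C_\mu(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$ for
the Cauchy transform of a measure $\mu$.

\begin{definition}
A rational function $R=z^{-k}(1+O(1/z))$ is \emph{positive} if $\C_\mu^k=R$
almost everywhere for some compactly supported probability measure $\mu$. A pair
$(Q,V)\in Pol_{k+r}\times Pol_r$ is positive if $V/Q$ is. We put
$$\M_Q=\{V\in Pol_r:\ V/Q\text{ is positive}\}.$$
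\end{definition}

Our starting point is the main result of \cite{HS}.

\begin{theoremA}[Holst-Shapiro]
A positive function $R$ determines its measure $\mu=\mu_R$ uniquely. If
$V_n\in\VV_n$ and $V_n\to V$ along a subsequence, then $V\in\M_Q$, and the
root-counting measures of the corresponding Stieltjes polynomials tend weakly to
$\mu_{V/Q}$.
\end{theoremA}

This is a necessary condition on $V$, and it leaves two questions open. The
second one is Problem~3 of \cite{HS}.

\begin{problem}\label{pb:1}
Which $V\in\M_Q$, and hence which measures, do occur as limits?
\end{problem}

\begin{problem}\label{pb:2}
Which rational functions are positive?
\end{problem}

Most of the earlier work concerns $k=2$. In the real situation of Stieltjes the
limits were found in \cite{MFS}. For complex $Q$, Problem~\ref{pb:1} is posed in
\cite{MMM}. Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR1} proved that all
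limits are critical measures. They announced the converse in \cite{MFR2} without
proving it there. For $k=2$, $r=1$ the limiting distribution of the Van Vleck
roots is described in \cite{STT}. Problem~\ref{pb:2} for $k=2$ is solved in terms
of Strebel differentials in \cite{BoSh}, see also \cite{BaSh}. For $k>2$,
positive $k$-differentials are discussed in \cite{ShTa}, and a sufficient
condition for a given graph to carry a measure with algebraic Cauchy transform
appears in \cite{Sh3}. For $r=1$ and any $k$, Shapiro \cite{Sh2} computed the
limiting holomorphic moments of $\si_n$ and deduced that $\si_n$ converges when
the roots of $Q$ are collinear.

Our main result is that the necessary condition of Theorem~A is always
sufficient.

\begin{theorem}\label{th:main}
For any operator \eqref{eq:op} and any $V\in Pol_r$ the following are equivalent:
\begin{itemize}
\item[(i)] $V$ is the limit of polynomials $V_n\in\VV_n$ along a subsequence;
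\item[(ii)] $\liminf_{n\to\infty}\si_n(U)>0$ for every neighborhood $U$ of $V$;
\item[(iii)] $V\in\M_Q$.
\end{itemize}
Consequently $\VV_n\to\M_Q$ in the Hausdorff metric. The weak limit points of the
root-counting measures of Stieltjes polynomials, as $n\to\infty$, are exactly the
compactly supported probability measures $\mu$ for which $Q\,\C_\mu^k$ is almost
everywhere a polynomial. Each of them is a limit along the full sequence of
degrees.
\end{theorem}

To describe $\M_Q$, take a rational function $R=z^{-k}(1+O(1/z))$ and the flat
metric $|R|^{1/k}|dz|$. A point where $R$ has order $d>-k$ (negative for poles)
is a conical point of angle $2\pi(1+d/k)$. The poles of multiplicity at least $k$
are infinitely far away, and removing them from $\bC$ leaves a complete surface
$X_R$. Near $\infty$ there is a coordinate $\xi=z+O(1)$ with
$R\,dz^k=(d\xi/\xi)^k$. See \cite[\S2.1]{ShTa} for these normal forms.

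\begin{definition}
Fix a large $T$. Put $u_R=\log|\xi|$ where $|\xi|\ge T$, and
$$u_R(z)=\log T-\dist_R\bigl(z,\{|\xi|=T\}\bigr)$$
elsewhere, where $\dist_R$ is the flat distance. A \emph{ray} from $p\in X_R$ is a
path $\gamma:[0,\infty)\to X_R$ of unit speed with $\gamma(0)=p$ and
$u_R(\gamma(t))=u_R(p)+t$.
\end{definition}

Thus $u_R$ is the Busemann function of $\infty$ and does not depend on $T$. The
rays are the shortest paths to $\infty$, and at least one starts at every point.

\begin{theorem}\label{th:crit}
The function $R$ is positive if and only if at each zero $v$ of $R$ every
direction makes a flat angle at most $\pi$ with some ray from $v$. In this case
$\mu_R=\frac1{2\pi}\Delta u_R$.
\end{theorem}

\begin{corollary}\label{cor:heun}
If $r=1$, the sets of roots of the Van Vleck polynomials converge in the
Hausdorff metric to the set $\Gamma_Q$ which consists of the roots of $Q$ and of
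all $t$ that are joined to $\infty$ by at least two shortest paths in the metric
$|(z-t)/Q(z)|^{1/k}|dz|$.
\end{corollary}

On a dense set of pairs we find the exact proportion in
Theorem~\ref{th:main}(ii).

\begin{definition}
A zero of a positive function is \emph{regular} if it is simple, exactly two rays
start at it, and they meet no other zero. A positive pair $(Q,V)$ is
\emph{regular} if $V/Q$ has $r$ regular zeros and all roots of $Q$ have
multiplicity less than $k$.
\end{definition}

\begin{theorem}\label{th:local}
{\rm (1)} Regular pairs are dense in the set of positive pairs.

{\rm (2)} If $(Q,V_0)$ is regular, there are holomorphic coordinates
$m=(m_1,\dots,m_r)$ in a neighborhood $B\subset Pol_r$ of $V_0$ such that
$\M_Q\cap B=\{m\in\bR^r\}$. For every operator with leading coefficient $Q$, the
measures $\si_n$ converge weakly in $B$ to the measure $r!\,dm_1\cdots dm_r$ on
$\M_Q\cap B$.
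\end{theorem}

\begin{remark}
The theorems are proved in the order \ref{th:crit}, \ref{th:local},
\ref{th:main}. The density statement changes $Q$, so the last step has to carry
Van Vleck polynomials from a nearby operator back to the given one, uniformly in
$n$. This rests on an identity between the area of $X_R$ and the logarithmic
energy of $\mu_R$, see \S\ref{sec:approx}.
\end{remark}

\section{On positive rational functions}\label{sec:pos}

Here we prove Theorem~\ref{th:crit}. We write $\partial=\partial/\partial z$. A
point is \emph{ordinary} if it is neither a zero nor a pole of $R$. Near such a
point $w=\int R^{1/k}dz$ is an isometric chart. A direction is \emph{horizontal}
if $R\,dz^k>0$ along it, so the angles between horizontal directions are
multiples of $2\pi/k$. As in \cite[\S2]{HS}, the local analysis rests on the
following fact.

\begin{lemmaA}[Corollary 1 of \cite{BR}]
If a function is subharmonic in a convex plane domain and its gradient lies
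almost everywhere in a finite set, then it is the maximum of finitely many affine
functions.
\end{lemmaA}

\begin{lemma}\label{lm:cone}
Let $u$ be subharmonic in $\bC$, and let $(2\partial u)^k=R$ almost everywhere in
an open set $G$.

{\rm (a)} Near $p\in G\cap X_R$, in the polar coordinates $(\varrho,\vartheta)$
of the flat cone at $p$,
\begin{equation}\label{eq:cone}
u=u(p)+\varrho\cos\dist(\vartheta,\Lambda_p).
\end{equation}
Here $\Lambda_p$ is a non-empty set of horizontal directions, which cuts the cone
into angles $2\pi j/k$ with $1\le j\le k$.

{\rm (b)} Suppose that $G$ contains an annulus $t_1<|\xi|<t_2$, where $\xi$ is a
conformal coordinate, $|\xi|$ increases outwards, and
$R\,dz^k=c^k(d\xi/\xi)^k$. Then $u=|c|\log|\xi|+\mathrm{const}$ there.
\end{lemma}

\begin{proof}
(a) Cover a punctured neighborhood of $p$ by finitely many convex flat sectors
and apply Lemma~A in each. Close to $p$ only the affine functions with the
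largest value at $p$ matter. Hence $u=u(p)+\varrho f(\vartheta)$, where $f$ is
locally the maximum of finitely many functions $\cos(\vartheta-\vartheta_0)$. At
a corner of $f$ two cosines have equal values and opposite slopes, so $f'$ jumps
from a negative to a positive value. Therefore $f=1$ at each local maximum.
Between consecutive maxima $f$ decreases along one cosine and then increases
along one cosine. This gives \eqref{eq:cone}, with $\Lambda_p=\{f=1\}$ and angles
at most $2\pi$. The directions in $\Lambda_p$ follow the gradient, so they are
horizontal.

(b) By Lemma~A, $u$ is a convex function of $\log\xi$ in a strip. It is periodic,
so it is a function of $\log|\xi|$ alone, with slopes $\pm|c|$. The slope equals
the Riesz mass of $u$ inside the corresponding curve, so it is non-negative.
\end{proof}

We call an angle $2\pi j/k$ in (a) a \emph{gap of size $j$}. At a point of order
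$d$ the sizes add up to $k+d$. Near $p$ the support of $\Delta u$ consists of the
bisectors of the gaps of size less than $k$. A path along which $u$ grows with
unit speed can arrive at $p$ only along the bisector of a gap of size $k$.

\begin{lemma}\label{lm:bus}
Let $u$ be subharmonic in $\bC$ with $\max_{|z|=t}u=\log t+o(1)$ as $t\to\infty$.
Let $\rho\in[-\infty,\infty)$. Suppose that $u\ge\rho$, and that
$(2\partial u)^k=R$ almost everywhere on $\{u>\rho\}$. Then $u=\max(u_R,\rho)$.
If $u(p)>\rho$, then $\Lambda_p$ is the set of initial directions of the rays
from $p$.
\end{lemma}

\begin{proof}
The gradient of $u\in W^{1,1}_{loc}$ vanishes almost everywhere on $\{u=\rho\}$.
So $|\nabla u|\le|R|^{1/k}$, and $u$ is $1$-Lipschitz on $X_R$. In particular
$u\to+\infty$ at $\infty$, and Lemma~\ref{lm:cone}(b) gives $u=\log|\xi|$ for
$|\xi|\ge T$ with $T$ large. The Lipschitz bound then gives $u\ge u_R$.

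Let $z\in X_R$ and $\rho<u(z)<\log T$. The set of all $q$ with
$u(q)=u(z)+\dist_R(z,q)\le\log T$ is compact. By \eqref{eq:cone}, $u$ grows with
unit speed in some direction from each of its points. So the maximum of $u$ on
this set is $\log T$, which is attained only on $|\xi|=T$. Hence
$u(z)\le u_R(z)$. The identity extends to the finite set $\bC\setminus X_R$ by
subharmonicity. The last claim holds because a short segment in a direction of
$\Lambda_p$, followed by any ray, is a ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
If $R$ is positive, apply Lemma~\ref{lm:bus} with $\rho=-\infty$ to the
logarithmic potential of the measure. This potential is therefore $u_R$, and the
angle condition follows from Lemma~\ref{lm:cone}(a).

Conversely, assume the angle condition. We first show that all rays are
horizontal. A shortest path cannot pass through a conical point of angle less
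than $2\pi$, so a ray consists of finitely many straight pieces which meet at
zeros of $R$. The last piece ends as a line $\arg\xi=\mathrm{const}$, so it is
horizontal. We use downward induction on the values of $u_R$ at the zeros.
Suppose that a ray arrives at a zero $v$, all rays from which are horizontal. It
stays shortest when continued by any ray from $v$, so the incoming piece makes an
angle at least $\pi$ with each of them. By assumption one of these angles is
exactly $\pi$. Hence the incoming piece is horizontal too.

Where $u_R$ is differentiable, its flat gradient is the unit tangent of a ray.
Thus $(2\partial u_R)^k=R$ almost everywhere. In a flat chart centered at an
ordinary point we have, for small $\eps$,
$$u_R(w)=\max_{|q|=2\eps}\bigl(u_R(q)-|w-q|\bigr),\qquad |w|<\eps,$$
so $u_R+|w|^2/\eps$ is convex. On almost every line the derivative of $u_R$ takes
finitely many values and becomes non-decreasing after a linear function is added.
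It is therefore non-decreasing itself, and $u_R$ is convex in $w$. So $u_R$ is
subharmonic outside a finite set, which is removable because $u_R$ is locally
bounded above. Since $u_R=\log|\xi|$ near $\infty$, it is the potential of a
compactly supported probability measure.
\end{proof}

A positive function has no pole of multiplicity greater than $k$, because
$\C_\mu\in L^p_{loc}$ for all $p<2$.

\section{On regular pairs}\label{sec:reg}

\begin{proof}[Proof of Theorem~\ref{th:local}(1)]
We use cut-and-paste operations of the kind familiar from the theory of flat
surfaces. Let $R=V/Q$ be positive and $u=u_R$. Each operation below gives a new
flat surface of genus zero with conical points and cylindrical ends, together
with a continuous function of the form \eqref{eq:cone} near every point. All gaps
are multiples of $2\pi/k$, so $(2\partial u\,dz)^k$ is a meromorphic
$k$-differential on the new Riemann sphere. We put the end where $u\to+\infty$ at
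$\infty$ and rescale its circumference to $2\pi$. This gives a new positive
function.

Each operation is an arbitrarily small perturbation, for the following reason.
Outside a union $U$ of small discs around finitely many points, it at most cuts
the surface along straight lines, displaces the two banks by $O(\eps)$ and fills
the space between them. So the complement of $U$ embeds
$(1+O(\eps))$-quasiconformally in the new sphere. Normalize the embeddings to fix
$\infty$ and two more points, let $\eps\to0$, and let $U$ shrink slowly. Any
limit is a conformal embedding of a finitely punctured sphere, hence the
identity. So the new zeros and poles tend to the points from which they arose.
Until Step~3 we keep the greatest common divisor of $Q$ and $V$ aside as a fixed
factor.

\smallskip\noindent
\emph{Step 1: poles of multiplicity $k$.} Near such a pole $X_R$ is a
half-cylinder on which $u$ is the height, by Lemma~\ref{lm:cone}(b). The function
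$1/(z^k-1)$ is positive by Theorem~\ref{th:crit}. Cut off the half-cylinder far
down, and glue in the part of the surface of $1/(z^k-1)$ enclosed by
$|\xi|=T$, suitably scaled. This replaces the pole by $k$ simple poles.

\smallskip\noindent
\emph{Step 2: non-regular zeros.} Let $p$ be a non-regular zero with the largest
value of $u$, and let $d$ be its order. Choose a sector at $p$ between two
different directions of $\Lambda_p$, and follow rays $\gamma_1,\gamma_2$ in these
directions. If one of them meets a zero, this zero is regular and the ray arrives
along the bisector of a gap of size $k$. We then continue it so that it makes the
angle $\pi$ on the side of the chosen sector. After that it meets no more zeros.

The rays $\gamma_1,\gamma_2$ do not meet again. Indeed, their first common point
would have two gaps of size $k$, so it would be a multiple zero higher than $p$.
Hence they cut the surface into a part $X'$, which contains the chosen sector,
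and a part $X''$. The boundary of $X'$ is straight apart from its corner at $p$.

Suppose first that $p$ has a gap of size $j\ge2$, and take it as the sector. Put
$\theta=\pi(k+1-j)/k\in(0,\pi)$. Take the half-strip
$$\{0\le x\le\eps\sin\theta,\ y\ge x\cot\theta\}\quad\text{with the function }u=u(p)+y,$$
and glue it to its mirror image along the base. Attach the two sides $x=0$ to the
boundary of $X'$, attach the two other sides to the boundary of $X''$, and add
$\eps\cos\theta$ to $u$ on $X''$. The corner of $X'$ now has two gaps, of sizes
$j$ and $k+1-j$. Its two rays run along $\partial X'$ through ordinary points, so
it is a regular zero. At the corner of $X''$ the gap of size $j$ is replaced by
one of size $j-1$, so the order drops to $d-1$.

Suppose now that all gaps at $p$ have size $1$, and take $k$ consecutive ones as
the sector. Glue the initial segments of length $\eps$ of the two boundary rays
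of $X'$ to each other, attach the rest of $\partial X'$ to $\partial X''$, and
add $\eps$ to $u$ on $X''$. The corner of $X'$ becomes an ordinary point. The
corner of $X''$ becomes a zero of order $d$ with a gap of size $k$, and all
higher zeros are still regular. Either this zero is regular or we are in the
first case.

Both operations preserve regular zeros. Indeed, a ray can arrive at an ordinary
point from one direction only. So a ray from a regular zero either has no point
on the cut except possibly its origin, or is a final part of $\gamma_1$ or
$\gamma_2$. In both cases it still passes through ordinary points only. After
finitely many steps all zeros are regular.

\smallskip\noindent
\emph{Step 3: common roots.} Let $z-p$ divide the common factor which we kept
aside. Moving $p$ does not change $R$. By avoiding finitely many arcs, we may
assume that $p\notin\supp\mu_R$ and that no ray through $p$ contains a zero. Cut
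along the ray from $p$ and perform the first operation of Step~2 with $j=k$ and
with empty $X''$, gluing the outer sides of the two half-strips to each other.
This creates a regular zero and a simple pole near $p$. They replace the factor
$z-p$ in $V$ and in $Q$. Repeating this, we reach a regular pair.
\end{proof}

Now fix a regular pair $(Q,V_0)$ and a small ball $B\subset Pol_r$ around $V_0$.
Let $v_1,\dots,v_r$ be the roots of $V\in B$. The two rays from $v_i(V_0)$ avoid
the other singular points, so they deform into horizontal trajectories
$\gamma_i^\pm(V)$ from $v_i(V)$ to $\infty$. Put
$$\phi_i^\pm(V)=\log\xi(z)-\int_{v_i}^z\Bigl(\frac VQ\Bigr)^{1/k}dt,\qquad
m_i=\frac{\phi_i^+-\phi_i^-}{2\pi\I},\qquad W_i(V)=u_{V/Q}(v_i).$$
Here $z$ is a far point, the integral follows $\gamma_i^\pm$, and the root is the
branch asymptotic to $1/t$ at $\infty$. The functions $\phi_i^\pm$ are
holomorphic in $V$ and independent of $z$. Up to sign and an integer, $m_i(V_0)$
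is the mass of $\mu_{V_0/Q}$ on one side of $\gamma_i^+\cup\gamma_i^-$.

\begin{lemma}\label{lm:height}
If $B$ is small, then $W_i=\max(\Re\phi_i^+,\Re\phi_i^-)$ in $B$, and more than
one ray starts at $v_i$ if and only if $m_i$ is real. Moreover
$\M_Q\cap B=\{m\in\bR^r\}$.
\end{lemma}

\begin{proof}
As $V\to V_0$, choose diffeomorphisms of $\bC$ which tend to the identity in
$C^1$, equal the identity outside small discs around the points $v_i(V_0)$, and
near each $v_i(V_0)$ are the translation taking it to $v_i(V)$. They are
$(1+o(1))$-bi-Lipschitz for the two flat metrics. So rays from $v_i(V)$ can
accumulate only on $\gamma_i^\pm(V_0)$. Hence they meet no other zero and are
horizontal. There are only $k+1$ horizontal directions at $v_i$, so every ray
from $v_i(V)$ is one of $\gamma_i^\pm(V)$. Finally $W_i\ge\Re\phi_i^\pm$, with
equality exactly when $\gamma_i^\pm$ is a ray. The last claim follows from
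Theorem~\ref{th:crit}, because the cone angle at $v_i$ is $2\pi+2\pi/k$.
\end{proof}

The next lemma is a form of the Riemann bilinear relations. Compare the
computation of the signature of the area form in \cite{Th}.

\begin{lemma}\label{lm:coord}
The functions $m_1,\dots,m_r$ are local coordinates at $V_0$.
\end{lemma}

\begin{proof}
Suppose that all $dm_i$ vanish on a polynomial $\dot V$ of degree less than $r$.
Let $\mu=\mu_{V_0/Q}$. By \eqref{eq:cone} its support is a finite graph, among
whose vertices we include all zeros and poles. Let $\Omega$ be its complement in
the sphere. The form $\eta=\dot V\C_\mu\,dz/(kV_0)$ is holomorphic in $\Omega$,
and the assumption says that $\int_{\gamma_i^+}\eta=\int_{\gamma_i^-}\eta$.

Let $-F(z)$ be the integral of $\eta$ along a ray from $z\in\Omega$. This ray is
unique unless it meets some $v_i$. In that case it continues along $\gamma_i^+$
or $\gamma_i^-$, and nearby rays on its two sides follow these two continuations.
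So $F$ is a single-valued primitive of $\eta$ in $\Omega$. It has a limit in
every sector at every vertex, and at $v_i$ all these limits agree.

Consider an edge leaving a vertex along the bisector of a gap of angle $2\theta$.
Let $F_+$ and $F_-$ be the boundary values on its left and right. Then
$dF_+=e^{-2\I\theta}dF_-$, that is,
$dF_++dF_-=\I\cot\theta\,d(F_+-F_-)$. It follows that
$$\Im(\bar F_+dF_+-\bar F_-dF_-)=dq_\theta(F_-,F_+),\qquad
q_\theta(a,b)=\Im(\bar ab)+\tfrac12\cot\theta\,|b-a|^2 .$$
At the other end of the edge the gap has angle $2\pi-2\theta$, and
$q_{\pi-\theta}(b,a)=-q_\theta(a,b)$. So Stokes' theorem gives
\begin{equation}\label{eq:stokes}
2\int_\Omega|F'|^2\,dA=-\sum_{p}\ \sum_{l=1}^{s}q_{\theta_l}(F_{l-1},F_l).
\end{equation}
Here $p$ runs over the vertices, $F_0,\dots,F_s=F_0$ are the limits of $F$ at $p$
in counterclockwise order, and $2\theta_l$ are the gaps bisected by the edges.

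The zeros contribute nothing to \eqref{eq:stokes}, and neither do the vertices
with $s=1$. At any other vertex $\sum\theta_l\le\pi$. For $\theta+\theta'<\pi$ we
have
$$q_\theta(a,b)+q_{\theta'}(b,c)\ge q_{\theta+\theta'}(a,c).$$
Indeed, with $x=b-a$, $y=c-b$ and $\kappa=\cot(\theta+\theta')$, twice the
difference is
$$(\cot\theta-\kappa)|x|^2+(\cot\theta'-\kappa)|y|^2-2\kappa\Re(\bar xy)+2\Im(\bar xy),$$
and the first two coefficients are positive with product $1+\kappa^2$. So the
inner sum in \eqref{eq:stokes} is at least
$\frac12(\cot(\theta_1+\dots+\theta_{s-1})+\cot\theta_s)|F_{s-1}-F_0|^2\ge0$.
Hence $F'=0$ and $\dot V=0$.
\end{proof}

\section{On approximate Stieltjes polynomials}\label{sec:approx}

In this section the operators range over a bounded family with monic leading
coefficients. Since $\la_n$ is a monic polynomial of degree $k$ in $n$, we have
$|\la_n-\la_{n-j}|\ge\frac12jn^{k-1}$ for $1\le j\le n$ and large $n$. Solving a
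triangular system, we obtain for every $V\in Pol_r$ a unique monic
$S_n=\sum_js_jz^{n-j}$ such that
\begin{equation}\label{eq:rem}
P_n:=\la_n^{-1}\dd S_n-VS_n\quad\text{has degree less than } r.
\end{equation}
Thus $V\mapsto P_n$ is a polynomial map $Pol_r\to\bC^r$ with zero set $\VV_n$.
The multiplicities of the points of $\VV_n$ are those of this map. We write
$P_{n,l}$ for the coefficient of $z^l$ in $P_n$, and put
$\|P_n\|=\max_l|P_{n,l}|$. On $Pol_r$ we use the Euclidean norm $|V|$.

The triangular system gives $j|s_j|\le Mn\sum_{l<j}|s_l|$ for some constant $M$.
So $\sum|s_j|x^j$ is majorized by $(1-x)^{-Mn}$. Hence $\|P_n\|\le e^{O(n)}$, and
by Jensen's formula we have for $t\ge2$
\begin{equation}\label{eq:tight}
0\le\int\log^+\frac{|\zeta|}t\,d\mu_{S_n}(\zeta)\le
\max_{|z|=t}\frac1n\log|S_n|-\log t\le\frac{2M}t .
\end{equation}
These bounds are uniform for bounded $V$. In particular the measures $\mu_{S_n}$
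are tight, and $\log^+|\zeta|$ is uniformly integrable with respect to them.

The next statement extends Theorem~A to arbitrary $V$.

\begin{proposition}\label{pr:limit}
Let $n\to\infty$ along a subsequence. Let $S_n,P_n$ correspond to operators
$\dd_n$ whose leading coefficients tend to $Q$, and to polynomials $V_n\to V$.
Suppose that $\frac1n\log\|P_n\|\to\rho\ge-\infty$. Then
$$\tfrac1n\log|S_n|\to u=\max(u_{V/Q},\rho)\quad\text{in }L^1_{loc}.$$
The function $u$ is subharmonic, and $(2\partial u)^k=V/Q$ almost everywhere on
$\{u>\rho\}$. In particular, if $\rho=-\infty$ or $\rho<\inf u_{V/Q}$, then
$V\in\M_Q$ and $\mu_{S_n}\to\mu_{V/Q}$.
\end{proposition}

\begin{proof}
By \eqref{eq:tight} we may assume that $\mu_{S_n}$ converges. Then
$\frac1n\log|S_n|$ tends in $L^1_{loc}$ to a subharmonic function $u$ with
$\max_{|z|=t}u=\log t+o(1)$, and $\C_n=S_n'/(nS_n)$ tends to $2\partial u$. For
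$l\ge1$,
$$|n^{-l}\C_n^{(l)}(z)|\le l!\Bigl(\sum_{S_n(\zeta)=0}|n(z-\zeta)|^{-3/2}\Bigr)^{2(l+1)/3}.$$
The integral of this sum over a bounded set is $O(n^{-1/2})$, so
$n^{-l}\C_n^{(l)}\to0$ locally in measure. Now $n^{-j}S_n^{(j)}/S_n-\C_n^j$ is a
fixed polynomial in $\C_n$ and the functions $n^{-l}\C_n^{(l)}$, and each of its
monomials contains one of the latter. By \eqref{eq:rem},
$$P_n/S_n\to Q\,(2\partial u)^k-V$$
locally in measure. On the other hand $\frac1n\log|P_n/S_n|\to\rho-u$ locally in
measure. Hence $u\ge\rho$, and $Q(2\partial u)^k=V$ almost everywhere on
$\{u>\rho\}$. Lemma~\ref{lm:bus} identifies $u$.
\end{proof}

\begin{lemma}\label{lm:count}
There is a ball $\B\subset Pol_r$ which contains $\{V:\|P_n\|\le1\}$ for all
large $n$. For such $n$ the map $V\mapsto P_n$ is proper of degree
$\binom{n+r}r$.
\end{lemma}

\begin{proof}
The substitution $z=Lx$ replaces $Q_i$, $V$ and $P_n$ by $L^{-r-i}Q_i(Lx)$,
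$L^{-r}V(Lx)$ and $L^{-n-r}P_n(Lx)$. As $L\to\infty$, the rescaled operator
approaches $\dd^\infty:x^j\mapsto\la_jx^{j+r}$, whose leading coefficient is
$x^{k+r}$. If the first claim fails, rescale by the largest modulus
$L_n\to\infty$ of a root of $V_n$. Proposition~\ref{pr:limit} with $\rho=-\infty$
then gives a positive function $V/x^{k+r}$ with $V\ne x^r$. It has a pole of
multiplicity greater than $k$, which is impossible.

Give the coefficient of $z^{r-j}$ in $V$ the weight $j$. The same substitution
shows that $P_{n,l}$ has weighted degree at most $n+r-l$, and that its part of
this degree is the corresponding polynomial for $\dd^\infty$. The equation
$\dd^\infty S=\la_nVS$ forces $V=x^r$, as one sees from the orders of vanishing
at $0$. So the map is proper, and by the weighted B\'ezout theorem its degree is
$(n+r)\cdots(n+1)/r!$.
\end{proof}

\begin{lemma}\label{lm:vanish}
In Proposition~\ref{pr:limit}, let $v$ be a root of $V$ with $u_{V/Q}(v)<\rho$.
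Then $P_n(v)/\|P_n\|\to0$.
\end{lemma}

\begin{proof}
Choose $\tau>0$ such that the disc $|z-v|\le3\tau$ lies in $\{u_{V/Q}<\rho\}$ and
contains no other root of $V$. Put $f_n=S_n/\|P_n\|$ and
$N(t)=\max_{|z-v|=t}|f_n|$. By Proposition~\ref{pr:limit} and Hartogs' lemma,
$N(2\tau)\le e^{o(n)}$. We have
\begin{equation}\label{eq:f}
V_nf_n=\la_n^{-1}\dd_nf_n-P_n/\|P_n\| .
\end{equation}
Cauchy's estimates on discs of radius $L/n$ give
$N(t)\le M+ML^{-k}N(t+L/n)$ for $\tau\le t\le2\tau-L/n$ and large $n$, with $M$
independent of $L$. Fix $L$ with $ML^{-k}\le1/2$ and iterate
$\lfloor n\tau/L\rfloor$ times. This gives $N(\tau)\le2M+o(1)$. So $f_n$ and its
derivatives are bounded at $v$, and we let $n\to\infty$ in \eqref{eq:f} at $z=v$.
\end{proof}

We now compare area and energy. Both are regularized, because $Q$ may have roots
of any multiplicity. Fix $Q$, and let $\ell(z)$ be the Euclidean distance from
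$z$ to the set of its roots. Let $\nu_\delta$ be the uniform probability measure
on the circle $|z|=\delta$, and put
\begin{align*}
A_\delta(V)&=\frac1{2\pi}\int_\bC\Bigl(\Bigl|\frac{V(z)}{Q(z)}\Bigr|^{2/k}
\one_{\ell(z)>\delta}-\frac{\one_{|z|>1}}{|z|^2}\Bigr)dA(z),\\
E_\delta(\mu)&=\iint(\log|\cdot|*\nu_\delta*\nu_\delta)(z-\zeta)\,d\mu(z)\,d\mu(\zeta).
\end{align*}

\begin{lemma}\label{lm:energy}
Suppose that the roots of $\widetilde Q\in Pol_{k+r}$ lie within $\delta^4$ of
the corresponding roots of $Q$. Let $V\in\overline\B\cap\M_{\widetilde Q}$ and
$\mu=\mu_{V/\widetilde Q}$. Then, uniformly in $\widetilde Q$ and $V$,
$$A_\delta(V)+E_\delta(\mu)=O(\delta^{1/(13k)})\quad\text{as }\delta\to0 .$$
\end{lemma}

\begin{proof}
Write $\C=\C_\mu$. The mean of $|\C|$ over any disc of radius $t$ is at most
$2/t$, and $|\C|=|V/\widetilde Q|^{1/k}$ is subharmonic off the roots of
$\widetilde Q$. Hence
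\begin{equation}\label{eq:bound}
|\C|\le4/\ell\quad\text{where }\ell\ge2\delta^4 .
\end{equation}
Let $a$ be a root of $Q$. By \eqref{eq:bound}, $G=(z-a)^kV/\widetilde Q$ is
bounded by $4^k$ in an annulus $2\delta^4\le|z-a|\le t_0$ with fixed $t_0$. Its
Laurent series gives $G=b+O(\delta^{1/3})$ for
$\delta^3\le|z-a|\le\delta^{1/3}$, where $b$ is a constant.

If $|b|\le\delta^{1/6}$, integration of $\C$ over circles shows that the disc
$|z-a|\le\delta^{1/2}$ has mass $O(\delta^{1/(6k)})$. Otherwise
$G^{1/k}=c\,(1+O(\delta^{1/6}))$ is single-valued in the last annulus, where $c$
is its constant Laurent coefficient. The equation
$c\,d\xi/\xi=G^{1/k}dz/(z-a)$ then defines a conformal coordinate
$\xi=(z-a)(1+o(1))$ there, and by Lemma~\ref{lm:cone}(b) the annulus
$\delta^2\le|z-a|\le\delta^{1/2}$ has no mass. In both cases we obtain
\begin{equation}\label{eq:ann}
\mu\{\delta^2\le\ell\le\delta^{1/2}\}=O(\delta^{1/(6k)}).
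\end{equation}

Let $\C_\delta=\C*\nu_\delta$ be the Cauchy transform of $\mu*\nu_\delta$, and put
$$D(z)=\C_\delta(z)-\C(z)\one_{\ell(z)>\delta}
=\int\frac{\one_{|z-\zeta|>\delta}-\one_{\ell(z)>\delta}}{z-\zeta}\,d\mu(\zeta).$$
On $\{\ell>\delta^{1/2}/2\}$ we have $D=O(\delta^{-1/2})$ by \eqref{eq:bound},
and the $L^1$-norm of $D$ is at most $2\pi\delta$. On
$\{\ell\le\delta^{1/2}/2\}$ we have $D=O(1/\delta)$. The $L^1$-norm of the kernel
over the latter set is $O(\delta)$ for every $\zeta$. It is $O(\delta^2)$ if
$\ell(\zeta)\le\delta^2$, and $O(\delta^{3/2})$ if $\ell(\zeta)\ge\delta^{1/2}$.
With \eqref{eq:ann} this gives $\int|D|^2dA=O(\delta^{1/(6k)})$.

By Lemma~\ref{lm:cone}(b) applied near $\infty$, both $\mu$ and $D$ are supported
in a fixed disc. The integral of $|\C|^2\one_{\ell>\delta}$ over this disc is
$O(\log(1/\delta))$. Green's formula gives
$$-E_\delta(\mu)=\frac1{2\pi}\int\Bigl(|\C_\delta|^2-\frac{\one_{|z|>1}}{|z|^2}\Bigr)dA .$$
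By the Cauchy-Schwarz inequality, replacing $|\C_\delta|^2$ here by
$|V/\widetilde Q|^{2/k}\one_{\ell>\delta}$ costs $O(\delta^{1/(13k)})$. Replacing
$\widetilde Q$ by $Q$ then costs
$O(\delta^4\int_{\ell>\delta}\ell^{-3}dA)=O(\delta^3)$.
\end{proof}

Fix $\dd$, and let $H$ be a polynomial of degree less than $k+r$ with
coefficients of modulus at most $1$. Consider the family
$\dd_s=\dd+sH\,d^k/dz^k$, $|s|<1$, so that $S_n$ and $P_n$ depend holomorphically
on $(s,V)$. By Lemma~\ref{lm:count}, the map $(s,V)\mapsto(s,P_n)$ is a finite
branched covering over the unit polydisc, with $V\in\B$ there. We shall use the
standard fact that the sum of a continuous plurisubharmonic function over the
fibers of such a covering is continuous and plurisubharmonic.

\begin{proposition}\label{pr:rigid}
There are $c,\eps_0>0$, depending on $\dd$ but not on $H$, with the following
property. For every $\eps\le\eps_0$ and all large $n$ there is a continuous
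function $\Phi$ on $\{|s|<1\}\times\B$ such that $\Phi-|V|^2$ is plurisubharmonic
and
\begin{equation}\label{eq:Phi}
-\eps^c\le\Phi\le0\quad\text{on }\{|s|\le\eps,\ P_n=0\}.
\end{equation}
If all roots of $Q$ have multiplicity less than $k$, the same bounds hold on
$\{s=0,\ \|P_n\|\le e^{-Kn}\}$ for a constant $K$ independent of $\eps$ and $n$.
\end{proposition}

\begin{proof}
For each $z$ the function $V\mapsto|V(z)|^{2/k}$ is plurisubharmonic, with Levi
form $k^{-2}|V(z)|^{2/k-2}|\dot V(z)|^2$. The contribution of a fixed far disc to
$A_\delta$ shows that $A_\delta-c_0|V|^2$ is plurisubharmonic on $\B$, with
$c_0>0$ independent of $\delta$. The function $E_\delta(\mu_{S_n})$ is a
continuous symmetric plurisubharmonic function of the roots of $S_n$, so it is
plurisubharmonic in $(s,V)$.

Take $\delta=\eps^{1/(5(k+r))}$. For small $\eps$ and $|s|\le\eps$, the roots of
$Q+sH$ are within $\delta^4$ of those of $Q$. Define $c$ by
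$\eps^c=\delta^{1/(14k)}$, and put
$$\Phi=c_0^{-1}\bigl(A_\delta(V)+E_\delta(\mu_{S_n})\bigr)-\eps^c/2 .$$
Suppose that \eqref{eq:Phi} fails at points $(s_n,V_n)\to(s,V)$. By
Proposition~\ref{pr:limit} and \eqref{eq:tight}, the function $R=V/(Q+sH)$ is
positive and $E_\delta(\mu_{S_n})\to E_\delta(\mu_R)$. For small $\eps$ this
contradicts Lemma~\ref{lm:energy}.

If all multiplicities are less than $k$, then $|Q|^{-1/k}$ is integrable along
segments, so $u_{V/Q}$ is bounded below uniformly in $V\in\overline\B$. Take $-K$
below this bound and argue in the same way.
\end{proof}

\section{Proving Theorems \ref{th:local} and \ref{th:main}}\label{sec:proofs}

We use the Bedford-Taylor products of bounded plurisubharmonic functions, see
\cite{BT} and \cite[Ch.~III]{De}, normalized by $dd^c\log|z|=\delta_0$.

Fix a regular pair $(Q,V_0)$ and a small ball $B$ on which
Lemma~\ref{lm:height} holds, the $\phi_i^\pm$ are bounded, and $m$ is a
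coordinate system. Take $K>0$ as in Proposition~\ref{pr:rigid}, so large that all
$\Re\phi_i^\pm>1-K$ on $B$. Let $P_n$ be any sequence of holomorphic maps from
$B$ to the polynomials of degree less than $r$, with $\|P_n\|\le e^{O(n)}$. We
call it \emph{adapted} if, whenever $V_n\to V\in B$ and
$\frac1n\log\|P_n(V_n)\|\to\rho$ along a subsequence, the following holds for
each $i$:
\begin{itemize}
\item[(a)] if $\rho<W_i(V)$, then $m_i(V)$ is real;
\item[(b)] if $\rho>W_i(V)$, then every limit of $P_n(V_n)/\|P_n(V_n)\|$ vanishes
at $v_i(V)$.
\end{itemize}
The remainders \eqref{eq:rem} are adapted. Indeed, (b) is Lemma~\ref{lm:vanish}.
In case (a), Proposition~\ref{pr:limit} and Lemmas~\ref{lm:cone} and \ref{lm:bus}
give at least two rays from $v_i$, so Lemma~\ref{lm:height} applies.

\begin{lemma}\label{lm:univ}
For an adapted sequence put
$$g_n=\max\Bigl\{-K,\ \tfrac1n\log|P_{n,0}|,\ \tfrac1n\log|nP_{n,1}|,\ \dots,\
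\tfrac1n\log|n^{r-1}P_{n,r-1}|\Bigr\}.$$
Then $(dd^cg_n)^r$ converges weakly in $B$, and the limit is the same for all
adapted sequences.
\end{lemma}

\begin{proof}
Let $W_{(1)}\ge\dots\ge W_{(r)}$ be the values $W_i$ in decreasing order. These
are continuous functions on $B$. Let $\Sigma_j$ be the set where at least $j$ of
the $m_i$ are real. Fix $0\le j<r$. We need two facts.

\smallskip
\emph{A closed positive current $\Theta$ of bidegree $(j,j)$ has no mass on
$\Sigma_{j+1}$.} Let $J$ be a set of $j+1$ indices, and put
$\omega_J=\sum_{i\in J}dd^c|m_i|^2$ and $\omega=\sum_{i}dd^c|m_i|^2$. The
functions $h_\tau=(\tau^2+\sum_{i\in J}(\Im m_i)^2)^{1/2}$, $0<\tau<1$, are
smooth, plurisubharmonic and uniformly bounded. Integration by parts shows that
$\Theta\wedge dd^ch_\tau\wedge\omega^{r-j-1}$ has locally bounded mass, uniformly
in $\tau$. On the set where all $m_i$, $i\in J$, are real, we have
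$dd^ch_\tau=\omega_J/(4\tau)$. So $\Theta\wedge\omega_J\wedge\omega^{r-j-1}$ has
no mass on this set. Any $r-j$ indices include one from $J$, so $\omega^{r-j}$ is
at most a constant times $\omega_J\wedge\omega^{r-j-1}$. This proves the first
fact.

\smallskip
\emph{If $V_n\in\supp(dd^cg_n)^j$ and $V_n\to V\in B\setminus\Sigma_{j+1}$ along
a subsequence, then $g_n(V_n)\to W_{(j+1)}(V)$.} We may assume that $\rho$
exists. Among the indices of the $j+1$ largest $W_i(V)$ there is one with
non-real $m_i(V)$. So (a) gives $\rho\ge W_{(j+1)}(V)>-K$, and
$g_n(V_n)\to\rho$.

A maximum of $j$ pluriharmonic functions is, up to a pluriharmonic summand, a
convex function of $j-1$ such functions, so $(dd^c)^j$ annihilates it. Hence at
least $j+1$ of the terms defining $g_n$ attain the maximum at $V_n$. For large
$n$ the constant $-K$ is not among them, so one of them has index
$l_0\le r-1-j$. Then $|P_{n,l}|\le|P_{n,l_0}|/n$ for $l>l_0$, and any limit of
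$P_n/\|P_n\|$ is a non-zero polynomial of degree at most $r-1-j$. If
$\rho>W_{(j+1)}(V)$, then (b) gives it $r-j$ distinct roots, which is impossible.
This proves the second fact.

\smallskip
Now put $\Theta_0=1$, and suppose that $(dd^cg_n)^j\to\Theta_j$. The functions
$g_n-W_{(j+1)}$ are uniformly bounded. By the second fact they tend to $0$ on
$\supp(dd^cg_n)^j$, locally uniformly off $\Sigma_{j+1}$. By the first fact,
small neighborhoods of $\Sigma_{j+1}$ carry an arbitrarily small part of the mass
of $(dd^cg_n)^j$ on a given compact set when $n$ is large. Therefore
$g_n(dd^cg_n)^j\to W_{(j+1)}\Theta_j$, and
$$(dd^cg_n)^{j+1}\to\Theta_{j+1}:=dd^c(W_{(j+1)}\Theta_j).$$
This recursion does not involve the sequence $P_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}(2)]
By Lemmas~\ref{lm:height} and \ref{lm:coord}, only the convergence remains. The
Monge-Amp\`ere measure of $\max_l\log^+|y_l|$ is the Haar measure of the unit
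torus. So for $\chi\in C_c^\infty(B)$,
\begin{equation}\label{eq:torus}
\int\chi\,(dd^cg_n)^r=\frac1{n^r}\int_{\mathbb T_n}\ \sum_{P_n(V)=y}\chi(V)\,dy,
\end{equation}
where $dy$ is the Haar probability measure on the torus $\mathbb T_n$ of all
polynomials $y=\sum_{l<r}y_lz^l$ with $|y_l|=n^{-l}e^{-Kn}$.

We compute the limit on a model. Define $P_n^*$ by the interpolation conditions
$P_n^*(v_i)=e^{n\phi_i^+}-e^{n\phi_i^-}$. Then $|P_n^*(v_i)|\le2e^{nW_i}$, and
$\frac1n\log|P_n^*(v_i)|\to W_i$ locally uniformly where $m_i$ is not real. So
this sequence is adapted. For $y\in\mathbb T_n$, the equation $P_n^*=y$ reads
$$e^{2\pi\I nm_i}=1+y(v_i)e^{-n\phi_i^-}=1+O(e^{-n}),\qquad i=1,\dots,r .$$
On compact parts of $B$ it has one simple solution exponentially close to each
point of $n^{-1}\mathbb Z^r$, and no other solutions. By Lemma~\ref{lm:univ},
the expression \eqref{eq:torus} tends to $\int_{\bR^r}\chi\,dm$ for the
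remainders \eqref{eq:rem} as well.

It remains to replace $y\in\mathbb T_n$ by $y=0$. Choose $M$ such that
$M|V|^2\pm\chi$ are plurisubharmonic, and take $\Phi$ from
Proposition~\ref{pr:rigid} with $s=0$. The sums of $M\Phi\pm\chi$ over
$\{P_n=y\}$ are plurisubharmonic in $y$. So their values at $0$ do not exceed
their means over $\mathbb T_n$. Hence $n^{-r}\sum_{P_n(V)=0}\chi(V)$ differs from
\eqref{eq:torus} by at most $M\eps^cn^{-r}\binom{n+r}r$. Let $n\to\infty$ and
then $\eps\to0$, and use $\binom{n+r}r\sim n^r/r!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{pr:limit}.
Let $V_0\in\M_Q$ and $0<\eta<1/4$. We show that the ball $|V-V_0|<4\eta$
satisfies the inequality in (ii).

By Theorem~\ref{th:local}(1) there is a regular pair $(Q+\eps H,V_1)$ with
$|V_1-V_0|<\eta$, with $H$ as in Proposition~\ref{pr:rigid}, and with $\eps>0$ as
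small as we like. Put
$$\eps_j=2^{-j}\eps,\qquad\kappa_j=(2\eps_j)^{c/3},$$
and take $\eps$ so small that $2\eps\le\eps_0$ and $\sum_{j\ge0}\kappa_j<\eta$.
Let $B_j$ be the closed ball with center $V_1$ and radius
$\eta+\kappa_0+\dots+\kappa_{j-1}$. Let $\si_{n,s}$ be the measure $\si_n$ of the
operator $\dd_s$, and let $\bar\si_{n,j}$ be its average over the circle
$|s|=\eps_j$. Theorem~\ref{th:local}(2) gives
\begin{equation}\label{eq:start}
\liminf_{n\to\infty}\si_{n,\eps}(B_0)>0 .
\end{equation}

Fix $j$, let $n$ be large, and let $\Phi_j$ be the function of
Proposition~\ref{pr:rigid} for the radius $2\eps_j$. Thus
$-\kappa_j^3\le\Phi_j\le0$ on $\{|s|\le2\eps_j,\ P_n=0\}$. The function
$|V|^2-\dist(V,B_j)^2$ is convex, being a supremum of affine functions. Hence
$$\psi(s,V)=\max\Bigl\{0,\ \log_4\frac{2\eps_j}{|s|}
+\frac{\Phi_j(s,V)-\dist(V,B_j)^2}{\kappa_j^2}\Bigr\}$$
is plurisubharmonic for $s\ne0$, and $\Psi(s)=\int\psi\,d\si_{n,s}$ is
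subharmonic. The bounds on $\Phi_j$ give
\begin{align*}
\Psi(s)&=0&&\text{for }|s|=2\eps_j,\\
\Psi(s)&\ge(\tfrac12-\kappa_j)\,\si_{n,s}(B_j)&&\text{for }|s|=\eps_j,\\
\Psi(s)&\le\si_{n,s}(B_{j+1})&&\text{for }|s|=\eps_j/2 .
\end{align*}
The circular means of $\Psi$ are convex in $\log|s|$, so
$$\bar\si_{n,j+1}(B_{j+1})\ge(1-2\kappa_j)\,\bar\si_{n,j}(B_j).$$
For $j=0$ we instead bound $\Psi(\eps)$ by the Poisson integral in the annulus
$\eps/2<|s|<2\eps$. This gives $\bar\si_{n,1}(B_1)\ge c_1\si_{n,\eps}(B_0)$ with
an absolute constant $c_1>0$. Since $\prod(1-2\kappa_j)>0$, it follows from
\eqref{eq:start} that there is $\beta>0$ with
$$\liminf_{n\to\infty}\bar\si_{n,j}(B_j)\ge\beta\quad\text{for every }j\ge1 .$$

Take a smooth function $0\le\chi\le1$ which is supported in $|V-V_0|<4\eta$ and
equals $1$ for $|V-V_0|\le3\eta$, hence on all $B_j$. Choose $M$ such that
$M|V|^2-\chi$ is plurisubharmonic. Then $\int(M\Phi_j-\chi)\,d\si_{n,s}$ is
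subharmonic in $s$. The mean value inequality on the circle $|s|=\eps_j$ gives
$$\int\chi\,d\si_{n,0}\ge\bar\si_{n,j}(B_j)-M\kappa_j^3 .$$
Let $n\to\infty$ and then $j\to\infty$. We obtain
$\liminf\int\chi\,d\si_n\ge\beta$, which proves (ii).

The sets $\VV_n$ lie in $\B$, and $\M_Q$ is the set of their accumulation points,
so it is compact. Together with (ii) this gives the Hausdorff convergence.
Finally, if $Q\,\C_\mu^k$ is almost everywhere a polynomial $V$, then
$V\in Pol_r$ by the behavior at $\infty$, so $V\in\M_Q$. Choose $V_n\in\VV_n$ with
$V_n\to V$. Proposition~\ref{pr:limit} gives $\mu_{S_n}\to\mu$, and it also shows
that there are no other limits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heun}]
If $Q(t)=0$, then $(z-t)/Q$ has no zeros, so it is positive by
Theorem~\ref{th:crit}. Otherwise $t$ is the only zero, the rays from it are
horizontal, and the cone angle is $2\pi+2\pi/k$. The condition of
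Theorem~\ref{th:crit} then holds exactly when there are at least two rays. Now
apply Theorem~\ref{th:main}.
\end{proof}

\section{Final Remarks}

\noindent
{\bf I.} By Theorem~\ref{th:main}, every weak limit point of the measures $\si_n$
has support exactly $\M_Q$. Their convergence on the whole of $Pol_r$, which is
the subject of Conjecture~1 of \cite{HS}, is neither used nor proved here.

\medskip\noindent
{\bf II.} Theorem~\ref{th:crit} shows that the tree of \cite{BR} attached to a
polynomial $Q$ is the cut locus of $\infty$ in the metric
$|Q|^{-1/\deg Q}|dz|$. The set $\Gamma_Q$ is defined by the same condition, in a
metric with the same poles and one additional zero at the point being tested.
This suggests a reason for the resemblance of the two sets recorded in
Observation~1 of \cite{HS}. It is conjectured in \cite{ShT,Sh2} that for $r=1$
the limiting distribution of the Van Vleck roots is supported on a tree. Our
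results identify the support with $\Gamma_Q$, so its shape is a question about
flat metrics alone. We do not prove that $\Gamma_Q$ is a tree.

\medskip\noindent
{\bf III.} The proofs use compactness and give no rate in $n$.

\begin{problem}
Find the order of the Hausdorff distance between $\VV_n$ and $\M_Q$.
\end{problem}

\end{document}
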